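# One Greedy Pass and a Fair Coin: Best-of-Both-Worlds Equitability for Two Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar, HV, Sethia and Rakshitha proved that two agents with normalised additive valuations always admit a lottery that is equitable in expectation and equitable up to one good (EQ1) in every outcome, and that it can be found in linear time. We give a short, self-contained proof. If the goods are listed in a suitable order, the standard greedy allocation remains EQ1 when the agents exchange bundles, so a fair coin toss gives the lottery. The conclusion is also stronger: the lottery is envy-free in expectation and uses one random bit.

## 1. The theorem and previous work

Two agents share a set $M$ of $m\ge 1$ indivisible goods. Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. The valuations are *normalised* if $v_1(M)=v_2(M)$.

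An *allocation* is a partition $(A_1,A_2)$ of $M$ into two possibly empty bundles. Agent $i$ receives $A_i$ and has utility $v_i(A_i)$. The allocation is *equitable* if the two utilities are equal. It is *EQ1* if, for all $i,j$ with $A_i\neq\emptyset$, some $g\in A_i$ satisfies $v_i(A_i\setminus\{g\})\le v_j(A_j)$. Equivalently, either the allocation is equitable, or the richer agent holds a good that she values at least as much as her lead.

A lottery over allocations is *ex ante equitable* if the expected utilities are equal. It is *ex post EQ1* if every allocation in its support is EQ1.

Our subject is the main existence theorem of [1].

**Theorem A** ([1, Theorem 2]). *For two agents with normalised additive valuations, an ex ante equitable and ex post EQ1 lottery exists and can be computed in time $O(m)$.*

Examples in [1] show that this fails without normalisation, fails for three agents, and fails if EQ1 is strengthened to equitability up to *any* good (EQX).

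### The known proof

The only previous proof I know is the one in [1]. It uses a duality characterisation to reduce the theorem to finding, for each agent, an EQ1 allocation in which that agent is weakly richer.

Almost all the work lies in finding that allocation. The construction starts from an EQX allocation, supplied by a theorem of Gourvès, Monnot and Tlilane [3]. If neither this allocation nor its swap works, one good is moved to the favoured agent, and other goods are moved in the opposite direction one at a time. This process can end in three ways, one of which needs a further transfer and a swap. The five possible outcomes are checked separately. The construction is run once for each agent, and the two results are mixed with probabilities that depend on the instance.

### Related results

Hosseini, Pathak, Xia and Zhang [5] study the same setting together with envy-freeness up to one good (EF1). They give a greedy algorithm for a single allocation that is both EF1 and EQ1 [5, Theorem 2]. They also obtain a lottery that is ex ante envy-free and equitable, and ex post EF1 [5, Theorem 7].

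That lottery uses a partition that is EF1 under both assignments of the bundles, due to Kyropoulou, Suksompong and Voudouris [7]; see also [6]. Such a partition need not be EQ1 under both assignments (see Section 3), so it does not give Theorem A.

### What is new

We prove the following stronger statement directly from the definitions.

**Theorem B.** *For two agents with normalised additive valuations, one can find in time $O(m)$ a partition $(A_1,A_2)$ of $M$ such that both $(A_1,A_2)$ and $(A_2,A_1)$ are EQ1.*

Theorem A follows by choosing between these two allocations with a fair coin. Agent $i$ then has expected utility $v_i(M)/2$, which is the same for both agents.

The ingredients of the proof are familiar. Giving the next good to the poorest agent is the standard way to obtain one EQ1 allocation (see [2, Theorem 2]), and for identical valuations it is Graham's list scheduling [4]. Identity (2) below comes from [1], as does the idea of splitting the goods by the sign of $v_1-v_2$ and comparing the two classes through normalisation.

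The new point is that this split can serve as the *order* of the greedy algorithm. The output then needs no repair, so the EQX theorem, the transfers, the second run and the duality step all disappear.

## 2. Proof of Theorem B

**The algorithm.** Name the agents so that the largest of the $2m$ values $v_i(g)$ belongs to agent 2, say $v_2(h)$.

1. List the goods with $v_1(g)\le v_2(g)$ first, beginning with $h$, and then the remaining goods.
2. Go through the list, giving each good to the agent whose utility is currently lower. Break ties in favour of agent 1.

This takes $O(m)$ additions and comparisons. Let $(A_1,A_2)$ be the result, and note that $h\in A_1$.

**The analysis.** Every final segment $U$ of the list satisfies

$$v_2(U)\le v_1(U). \tag{1}$$

Indeed, either $v_2<v_1$ on every good of $U$, or $v_1\le v_2$ on every good outside $U$. In the second case, (1) follows from $v_1(M)=v_2(M)$.

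Let $i$ be an agent with the highest final utility, and let $j$ be the other agent. Normalisation gives

$$\delta:=v_i(A_i)-v_j(A_j)=v_j(A_i)-v_i(A_j). \tag{2}$$

So whichever agent holds $A_i$ leads by $\delta$. If $\delta=0$, both allocations are equitable. Otherwise $A_i\ne\emptyset$, and it suffices to show that *each agent values some good of $A_i$ at $\delta$ or more*.

Let $g$ be the last good given to $i$, and let $L$ be the set of goods listed after $g$. All of $L$ went to $j$. Just before receiving $g$, agent $i$ was not ahead, so $v_i(A_i)-v_i(g)\le v_j(A_j)-v_j(L)$. That is,

$$\delta\le v_i(g)-v_j(L). \tag{3}$$

In particular, $g$ works for agent $i$. It remains to find a good for agent $j$.

- If $j=2$, then $h\in A_1$ works, because $\delta\le v_1(g)\le v_2(h)$.
- If $j=1$, then $g$ works, because (3) and then (1) with $U=L\cup\{g\}$ give

$$\delta\;\le\; v_2(g)-v_1(L)\;\le\; v_1(g)-v_2(L)\;\le\; v_1(g).$$

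This proves Theorem B, and with it Theorem A. ∎

## 3. Consequences and an example

**Envy-freeness.** Under the fair coin, agent $i$'s expected value is $v_i(M)/2$ both for her own bundle and for the other agent's bundle. The lottery is therefore ex ante envy-free, as well as ex ante equitable and ex post EQ1. This is the EQ1 counterpart of [5, Theorem 7].

**Biased allocations.** By (2), each agent is weakly richer in one of the two allocations. This recovers the intermediate result of [1] that an EQ1 allocation biased towards either prescribed agent exists.

**Chores.** Suppose the items have nonnegative additive costs with $c_1(M)=c_2(M)$. Here EQ1 means that, for all $i,j$ with $A_i\ne\emptyset$, some $e\in A_i$ satisfies $c_i(A_i\setminus\{e\})\le c_j(A_j)$. This is the condition for goods with $c$ in place of $v$, so Theorems A and B hold verbatim for chores.

**The order matters.** Take goods $x,y,z$ with $v_1=(1,1,1)$ and $v_2=(0,0,3)$.

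In the order $x,y,z$, the greedy rule returns $(\{x\},\{y,z\})$. This partition is EF1 under both assignments: neither agent prefers the other's bundle once its best good, in her eyes, is removed. But the swapped allocation has utilities $(2,0)$ and is not EQ1.

Our order puts $z$ first and returns $(\{z\},\{x,y\})$. The two assignments have utilities $(1,0)$ and $(2,3)$. Both are EQ1, and each agent's expected utility is $3/2$.

## Appendix. The characterisation for $n$ agents

The proof above does not use the geometric characterisation [1, Theorem 1], which is proved there by linear programming duality. For completeness, here is a direct proof. It is the classical nearest-point argument for Gordan's theorem of the alternative, and I claim no novelty for it. Taking $\mathcal F$ to be the set of EQ1 allocations, or of EQX allocations, gives the two statements in [1].

**Proposition.** *Let $\mathcal F$ be any set of allocations of $M$ among $n$ agents. An ex ante equitable lottery on $\mathcal F$ exists if and only if, for every $\lambda\in\mathbb R^n$ with $\sum_i\lambda_i=0$, some $A\in\mathcal F$ satisfies $\sum_i\lambda_iv_i(A_i)\ge0$.*

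*Proof.* Define $d(A)\in\mathbb R^n$ by $d(A)_i=v_i(A_i)-\frac1n\sum_k v_k(A_k)$. A lottery is ex ante equitable exactly when $\mathbb E[d(A)]=0$. Also, $\lambda\cdot d(A)=\sum_i\lambda_iv_i(A_i)$ whenever $\sum_i\lambda_i=0$.

If $\mathbb E[d(A)]=0$, then $\lambda\cdot d(A)$ has mean zero, so it is nonnegative for some $A\in\mathcal F$.

Conversely, assume the condition. Taking $\lambda=0$ shows that the finite set $\mathcal F$ is nonempty. Let $z$ be a point of least Euclidean norm in the convex hull of $\{d(A):A\in\mathcal F\}$. Its coordinates sum to zero, so the condition with $\lambda=-z$ gives an $A\in\mathcal F$ with $z\cdot d(A)\le0$. By minimality of $z$,

$$0\le\frac{d}{dt}\Big|_{t=0}\big\|(1-t)z+t\,d(A)\big\|^2=2\,z\cdot d(A)-2\|z\|^2\le-2\|z\|^2.$$

Hence $z=0$, and a convex combination representing $z$ is the required lottery. ∎

## References

Theorem numbers refer to the arXiv versions.

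[1] U. Bhaskar, V. Prakash HV, A. Sethia and Rakshitha. Best of both worlds guarantees for equitable allocations. *AAAI 2026*; arXiv:2505.05809.

[2] V. Bilò, M. Loebl and C. Vinci. Approximately envy-free and equitable allocations of indivisible items for non-monotone valuations. arXiv:2503.05695, 2025.

[3] L. Gourvès, J. Monnot and L. Tlilane. Near fairness in matroids. *ECAI 2014*.

[4] R. L. Graham. Bounds for certain multiprocessing anomalies. *Bell System Technical Journal* 45, 1966.

[5] H. Hosseini, S. Pathak, L. Xia and C. Zhang. Simultaneous envy and equitability guarantees. arXiv:2608.26410, 2026.

[6] C. Johnston and A. M. Kazachkov. Symmetrically fair allocations of indivisible goods. arXiv:2406.13824, 2024.

[7] M. Kyropoulou, W. Suksompong and A. A. Voudouris. Almost envy-freeness in group resource allocation. *Theoretical Computer Science* 841, 2020.
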